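\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand\R{\mathbb R}
\newcommand\IB{\overline I}
\newcommand\LL{\mathcal L^{1,\infty}}
\newcommand\MM{\mathcal M}
\newcommand\NN{\mathcal N}
\newcommand\HH{\mathcal H}
\newcommand\eps{\epsilon}
\newcommand\ncint{-\hspace{-0.45cm}\int}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}

\title{Dixmier traces for multifractals:\\ lacunarity, Gibbs measures and overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We characterise the null Cantor sets in $\R$ whose enlarged complementary intervals recover, through Connes's spectral triple, the multifractal moment function of every measure that they support. We then evaluate the associated Dixmier traces in terms of the Legendre spectrum. We obtain non-zero noncommutative integrals for Gibbs measures on cookie-cutter sets and on typical overlapping attractors, and, at non-negative moments, for every self-similar measure with lacunary support.
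\end{abstract}

\section{Introduction}

Our purpose is to find out when the complementary intervals of a fractal $F\subseteq\R$ determine the coarse multifractal behaviour of the measures on $F$, and when the resulting Dixmier traces define a noncommutative integral.

The study of a null set through its complementary intervals, or \emph{gaps}, goes back to Besicovitch and Taylor \cite{BT}. Connes \cite{C} built a Dirac operator $D$ from the gaps, and Guido and Isola \cite{GI} related its singular traces to the dimension and Minkowski content of $F$. Given a measure $\mu$ on $F$, Falconer and Samuel \cite{FS}, see also \cite{Sa}, introduced an operator $G$ which records the masses of the enlarged gaps. Their general theorem assumes that $F$ is lacunary and that $\mu$ obeys a two-sided density bound. It states that the critical value of $s$ for $G^q|D|^{-s}$ is the moment function $\beta(q)$, and that under a further moment condition the Dixmier traces of $G^q|D|^{-\beta(q)}$ are positive and finite. They evaluated these traces for self-similar measures with disjoint basic intervals, and suggested an extension to Gibbs measures on cookie-cutter sets.

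We first find the exact hypothesis for the critical exponent. The density bound is not needed. If the enlargement factor may grow more slowly than any power, then $\beta(q)$ is recovered for all $\mu$ and all $q$ \emph{if and only if} every ball of radius $r$ centred in $F$ contains a gap of length $r^{1+o(1)}$. For all other sets we determine the worst possible loss at negative $q$ (Theorem \ref{thmA}). The assertion of \cite{FS} on finiteness of the traces needs a correction, since under its hypotheses the operator need not be compact (Proposition \ref{ex}). Where $\beta$ is differentiable, the missing condition is exactly $\beta(q)-q\beta'(q)>0$, and the trace is then a logarithmic average over the gaps divided by this number (Theorem \ref{thmB}).

We then carry out the extension to Gibbs measures, for all real $q$. It holds on cookie-cutter sets, under the open set condition, and for almost every translate of any system whose contraction constants have sum less than $1$, although such attractors need not be lacunary (Theorem \ref{thmC}). Finally, for $q\ge0$ we obtain a noncommutative integral for \emph{every} self-similar measure with lacunary support, with exact overlaps allowed (Theorem \ref{thmD}). This last statement cannot be extended to all real $q$.

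Dixmier trace representations of Gibbs measures are known for other spectral triples, in which the potential or the measure is built into the Dirac operator \cite{Sh,KS,CHLS}. Under the open set condition, the case $q=0$ of Theorem \ref{thmC} corresponds to the average Minkowski contents of Kesseb\"ohmer and Kombrink \cite{KK}, and Olsen \cite{Ol} has studied the related multifractal tube volumes of self-similar measures. For typical self-similar measures the value of $\beta(q)$ at $q\geq0$ is known \cite{Shm,BF}; a non-zero trace requires control of the sums to within a factor $1+o(1)$.

Section 2 sets up the operators. Sections 3 and 4 concern general measures, Section 5 treats Gibbs measures, and Section 6 treats self-similar measures on lacunary sets.

\section{Spectral triples and Dixmier traces}

Throughout, $F\subseteq\R$ is compact, perfect and Lebesgue null, and $\mu$ is a non-atomic probability measure with support equal to $F$. The gaps $I=(b_I^-,b_I^+)$ are the bounded components of $\R\setminus F$. Balls $B(x,r)$ are closed, $\psi\mu$ is the image of $\mu$ under $\psi$, and $c,C$ are positive constants which may change from line to line.

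An \emph{enlargement function} is a function $a:(0,\infty)\to(0,\infty)$ with $\log a(r)/\log r\to0$ as $r\to0$; in \cite{FS} it is constant. Let $\IB$ be the closed interval concentric with $I$ of length $(1+a(|I|))|I|$.

Let $H$ be the $l^2$ space of the endpoints of the gaps, on which $f\in C(F)$ acts as the multiplication operator $\xi(f)$. Connes's operator $D$ exchanges the two coordinates belonging to $I$ and divides them by $|I|$. The operator $G$ multiplies them by $\mu(\IB)$. Thus $G^q|D|^{-s}$ is diagonal, with the entry $\mu(\IB)^q|I|^s$ occurring twice for each gap.

For a positive diagonal operator $T$, let $S_N(T)$ be the supremum of the sums of $N$ entries. Then $T$ lies in the Dixmier ideal $\LL$ if and only if $S_N(T)=O(\log N)$, and its Dixmier traces are generalised limits of $S_N(T)/\log N$. An operator in $\LL$ is \emph{measurable} if all Dixmier traces agree on it, and the common value is its \emph{noncommutative integral}. For positive $T$ this is equivalent to convergence of $S_N(T)/\log N$, see \cite{LSS}.

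We use Karamata's theorem: if $A$ is non-decreasing and $s\int e^{-st}dA(t)\to c$ as $s\downarrow0$, then $A(t)/t\to c$. We also use its consequence \cite[IV.2.$\beta$]{C} that, for positive $T$,
\be
\lim_{t\downarrow1}(t-1)\,{\rm Tr}\,T^t=c\quad\Longrightarrow\quad \lim_{N\to\infty}S_N(T)/\log N=c.\label{taub}
\ee
(The hypothesis gives $T\in\LL$, by H\"older's inequality with $t=1+1/\log N$.)

Let $\mathcal B_r$ consist of the intervals $B=[jr,(j+1)r]$, $j\in\mathbb Z$, with $\mu(B)>0$, and let $3B$ be the concentric interval of length $3r$. These $B$ cover $F$, and $B(x,r)\subseteq3B\subseteq B(x,2r)$ for $x\in B$. As in \cite{Ri,FS} the \emph{moment function} is
$$\beta(q)=\limsup_{r\to0}\frac{\log\MM_q(r)}{-\log r},\qquad \MM_q(r)=\sum_{B\in\mathcal B_r}\mu(3B)^q.$$
We compare it with the \emph{critical exponent} $\gamma(q)=\inf\{s:G^q|D|^{-s}\in\LL\}$.

\begin{lem}\label{absc}
Let $Z(q,s)=\sum_I\mu(\IB)^q|I|^s$. Then $\gamma(q)=\inf\{s:Z(q,s)<\infty\}$, and $\gamma$ is convex.
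\end{lem}

\begin{pf}
Trace class operators lie in $\LL$. Conversely, suppose that $G^q|D|^{-s}\in\LL$, and list the gaps $I_n$ by decreasing length, so that $|I_n|\le C/n$. The terms of $Z(q,s)$ with $2^k\le n<2^{k+1}$ have sum $O(k+1)$. Hence $Z(q,s+\eps)\le C\sum_k(k+1)2^{-k\eps}<\infty$. Convexity follows from H\"older's inequality.
\end{pf}

\section{Recovering the moment function from gaps}

Let $g(r)$ be the infimum, over $x\in F$, of the length of the longest gap contained in $B(x,r)$. Then $g$ is non-decreasing, $g(r)\le r$, and $g(r)>0$ by compactness. The set $F$ is \emph{lacunary} with constant $\lambda$ if $g(r)\ge\lambda r$ for $0<r\le1$. In general we put
$$\kappa=\limsup_{r\to0}\frac{\log g(r)}{\log r}\in[1,\infty],\qquad a_F(\rho)=\frac2\rho\,\sup\{r\le1:g(r)\le\rho\}.$$
If $\kappa=1$ then $2\le a_F(\rho)\le\rho^{-\eps}$ for each $\eps>0$ and all small $\rho$, so $a_F$ is an enlargement function. A lacunary set has $\kappa=1$ and $a_F\le2/\lambda$.

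\begin{prop}\label{ineq}
Let $a$ be an enlargement function.

$(a)$ $\gamma(q)\le\beta(q)$ for all $q$.

$(b)$ If $q\le0$ and $\kappa<\infty$ then $\beta(q)\le\kappa\gamma(q)$.

$(c)$ If $q>0$, $\kappa=1$ and $a\ge a_F$ then $\beta(q)\le\gamma(q)$.
\end{prop}

\begin{pf}
Fix a small $\eps>0$ and let $r$ be small. In each part the result follows from Lemma \ref{absc} on letting $\eps\to0$.

(a) Consider the gaps with $r/2<|I|\le r$, for which $r^\eps\le a(|I|)\le r^{-\eps}$. Each such $\IB$ meets $O(r^{-\eps})$ members of $\mathcal B_r$, and each member of $\mathcal B_r$ meets $O(r^{-\eps})$ such $\IB$. For $q\ge0$, comparing $\IB$ with the heaviest member that it meets gives $\sum\mu(\IB)^q\le Cr^{-\eps(1+q)}\MM_q(r)$. For $q<0$ put $\rho=r^{1+\eps}/8$. If $b_I^-\in B\in\mathcal B_\rho$ then $3B\subseteq\IB$, and different gaps give different $B$. Hence $\sum\mu(\IB)^q\le\MM_q(\rho)$. Now sum over $r=2^{-k}$.

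(b) Let $s>\gamma(q)$, and note that $\gamma(q)\ge0$. For $B\in\mathcal B_r$ choose $x\in B\cap F$ and a gap $I\subseteq B(x,r^{1+\eps})$ with $|I|\ge r^{(1+\eps)(\kappa+\eps)}$. Then $\IB\subseteq3B$, and each gap is chosen at most three times. Therefore $\MM_q(r)\,r^{s(1+\eps)(\kappa+\eps)}\le3Z(q,s)$.

(c) For $x\in F$ choose a gap $I\subseteq B(x,r)$ with $g(r)\le|I|\le r$. Then $a(|I|)|I|/2\ge r$, so $x\in\IB$. Thus the $\IB$ with $r^{1+\eps}\le|I|\le r$ cover $F$. They have length at most $r^{1-\eps}$, so each $3B$ meets $O(r^{-2\eps})$ of them, and each of them meets $O(r^{-\eps})$ of the $3B$. Comparing $3B$ with the heaviest $\IB$ that it meets, we get
$$\MM_q(r)\le Cr^{-\eps(1+2q)}\,r^{-s-\eps|s|}\,Z(q,s)$$
for every $s$.
\end{pf}

The factor $\kappa$ is best possible for each individual set.

\begin{prop}\label{sharp}
Let $q<0$ and $1\le\kappa'<\kappa$. For every enlargement function there is a measure $\mu$ on $F$ with $\kappa'\gamma(q)<\beta(q)$.
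\end{prop}

\begin{pf}
Take $\kappa'<\kappa''<\kappa$. There are balls $B_k=B(x_k,r_k)$, with $x_k\in F$ and $r_k\to0$, which contain no gap of length at least $l_k=r_k^{\kappa''}$. We may assume that $x_k\to x_\infty$. Passing to a subsequence, we construct non-atomic probability measures $\mu_I$, with compact supports in $(F\cap\IB)\setminus\{x_\infty\}$, such that
\be
\mu_I(B_k)=0\quad\mbox{whenever }|I|\ge l_k.\label{avoid}
\ee
Put $l_0=\infty$, and suppose that the finitely many $\mu_I$ with $|I|\ge l_{k-1}$ have been chosen. Select $B_k$ so far along the sequence that it misses their supports and $l_k<l_{k-1}$. A gap with $l_k\le|I|<l_{k-1}$ has an endpoint outside $B_k$. Since $F$ is perfect, $(F\cap\IB)\setminus(B_k\cup\{x_\infty\})$ contains a Cantor set, and we place $\mu_I$ on it.

For $A>1$ let $\mu$ be the normalisation of $\sum_I|I|^A\mu_I$. Its support is $F$, because every ball centred in $F$ contains some $\IB$. Since $\mu(\IB)\ge c|I|^A$, we have $\gamma(q)\le1+A|q|$. By (\ref{avoid}), $\mu(B_k)\le Cl_k^{A-1}$. As $B_k$ contains $3B$ for some $B\in\mathcal B_{r_k/2}$, this gives $\beta(q)\ge\kappa''(A-1)|q|$. Now take $A$ large.
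\end{pf}

The two propositions together prove the following theorem.

\begin{theo}\label{thmA}
The following conditions on $F$ are equivalent.

$(i)$ $\kappa=1$.

$(ii)$ There is an enlargement function for which
\be
\inf\{s:G^q|D|^{-s}\in\LL\}=\beta(q)\label{main}
\ee
for all measures $\mu$ on $F$ and all $q\in\R$.

$(iii)$ There are an enlargement function and a number $q<0$ for which $(\ref{main})$ holds for all $\mu$.

\noindent When they hold, every enlargement function $a\ge a_F$ serves in $(ii)$, and every enlargement function serves for $q\le0$. For arbitrary $F$, $a$ and $q<0$, a finite constant $C\ge1$ satisfies $\beta(q)\le C\gamma(q)$ for all $\mu$ if and only if $C\ge\kappa$.
\end{theo}

In particular, if $F$ is lacunary and $a\ge2/\lambda$ is constant, then (\ref{main}) holds with no density condition on $\mu$.

\section{Dixmier traces at the critical exponent}

When $\gamma(q)$ is finite, write $T_q=G^q|D|^{-\gamma(q)}$ and
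$$z_I=\mu(\IB)^q|I|^{\gamma(q)},\qquad A_f(t)=\sum_{|I|\ge e^{-t}}\big(f(b_I^-)+f(b_I^+)\big)z_I,\qquad A=A_1.$$
The general theorem of \cite[Section 4]{FS} (we refer to the arXiv text) takes $F$ lacunary, $a\ge2/\lambda$ constant, and $\log\mu(B(x,r))/\log r\asymp1$ for $x\in F$ and small $r$. It asserts that $S_N(T_q)\asymp\log N$ whenever $A(t)\asymp t$, and in particular whenever $\MM_q(r)\asymp r^{-\beta(q)}$. Its proof uses a bound for $z_I$ by a positive power of $|I|$, and this bound can fail.

\begin{prop}\label{ex}
There is a self-similar measure on the middle-third Cantor set which satisfies all these hypotheses at $q=-1$, and for which $T_{-1}$ is not compact.
\end{prop}

\begin{pf}
Give the maps $\psi_1(x)=x/3$, $\psi_2(x)=(x+2)/3$, $\psi_3(x)=1-x/3$ the weights $\frac1{10},\frac9{20},\frac9{20}$. Let $\mu'$ be the reflection of $\mu$ about $\frac12$, and let $\bar\mu=(\mu+\mu')/2$. Then
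$$\mu=\tfrac1{10}\psi_1\mu+\tfrac9{10}\psi_2\bar\mu,\qquad \mu'=\tfrac1{10}\psi_2\mu'+\tfrac9{10}\psi_1\bar\mu.$$
So every basic interval divides its mass in proportions between $\frac1{10}$ and $\frac9{10}$, which gives the density condition. Also $\bar\mu\ge\frac9{20}(\psi_1\bar\mu+\psi_2\bar\mu)$, so $\bar\mu(J)\ge(9/20)^j$ for each basic interval $J$ of level $j$.

The basic intervals of level $n$ are $[0,3^{-n}]$, of mass $10^{-n}$, and the $\psi_1^{n-1-j}\psi_2J$ with $J$ of level $j<n$. The reciprocals of their masses therefore have sum between $10^n$ and $10^n(1+\frac19\sum_{j\geq0}(4/9)^j)$. If $3^{-n}\le r<3^{-n+1}$, each $3B$ contains one of these intervals, and each interval lies in at most three of the $3B$. Also $\mu(3B)\le C10^{-n}$ for $B=[0,r]$. Hence $\MM_{-1}(r)\asymp r^{-\log10/\log3}$, and $\gamma(-1)=\log10/\log3$ by Theorem \ref{thmA}. But the gaps $I=\psi_1^n(\frac13,\frac23)$ have $\mu(\IB)\le C10^{-n}$, and so $z_I\ge c$.
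\end{pf}

The quantity which governs the traces is the Legendre spectrum. Suppose that $\gamma$ is finite near $q$, and let $\theta_-\le\theta_+$ be the two numbers $\gamma(q)-q\gamma'(q\pm)$. By convexity,
\be
\gamma((1\pm u)q)=(1\pm u)\gamma(q)\mp u\theta_\mp+o(u)\qquad(u\downarrow0).\label{ray}
\ee
If $Z(q,s)<\infty$ then $Z(tq,ts)<\infty$ for $t>1$, and so $\theta_-\ge0$. The next theorem needs no condition on $F$. In the setting of Theorem \ref{thmA} we may read $\beta$ for $\gamma$.

\begin{theo}\label{thmB}
Let $\gamma$ be finite near $q$, and let $f\in C(F)$ be strictly positive.

$(a)$ If $\theta_->0$ and $A(t)\asymp t$, then $S_N(T_q)\asymp\log N$, so every Dixmier trace of $T_q$ is positive and finite.

$(b)$ If $\gamma$ is differentiable at $q$ and $\theta=\gamma(q)-q\gamma'(q)>0$, then
$$\limsup_{N\to\infty}\frac{S_N(\xi(f)T_q)}{\log N}=\frac1\theta\limsup_{t\to\infty}\frac{A_f(t)}t,$$
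and likewise for lower limits. Thus $\xi(f)T_q$ is measurable if and only if $A_f(t)/t$ has a finite limit, and then
$$\ncint\xi(f)T_q=\frac1\theta\lim_{t\to\infty}\frac{A_f(t)}t.$$

$(c)$ If $\theta_+=0$ and $\limsup A(t)/t>0$, then $T_q\notin\LL$.
\end{theo}

\begin{pf}
Fix $\eps>0$, and call a gap \emph{regular} if $|I|^{\theta_++\eps}\le z_I\le|I|^{\theta_--\eps}$. For any other gap and $0<u<1$,
$$z_I\le z_I^{1+u}|I|^{-u(\theta_--\eps)}+z_I^{1-u}|I|^{u(\theta_++\eps)}.$$
By (\ref{ray}) and Lemma \ref{absc}, the right side is summable when $u$ is small. So the gaps which are not regular contribute a bounded amount to all our sums.

A regular gap with $|I|\ge e^{-t}$ has $z_I\ge e^{-(\theta_++\eps)t}$, and these $z_I$ have sum at most $e^{\eps t}Z(q,\gamma(q)+\eps)$. So there are $O(e^{(\theta_++2\eps)t})$ such gaps, and for large $N$
$$S_N(\xi(f)T_q)\ge A_f\Big(\frac{\log N}{\theta_++3\eps}\Big)-C.$$
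If $\eps<\theta_-$, a regular gap with $|I|<N^{-1/(\theta_--\eps)}$ has $z_I<1/N$. Any $N$ entries from such gaps have bounded sum, so
$$S_N(\xi(f)T_q)\le A_f\Big(\frac{\log N}{\theta_--\eps}\Big)+C.$$
Since $A_f$ is monotone, all three statements follow on letting $\eps\to0$.
\end{pf}

\section{Spectral triples for Gibbs measures}

In this section and the next, $a>0$ is an arbitrary constant.

Let $X$ be a compact interval, and let $\psi_1,\ldots,\psi_d:X\to{\rm int}\,X$, $d\geq2$, be $C^{1+\alpha}$ maps with $0<|\psi_i'|<1$. Let $\Omega=\{1,\ldots,d\}^{\mathbb N}$, with shift $\sigma$, cylinders $[w]$, and coding map $\pi$ onto the attractor $F$. Write $x\wedge y$ for the longest common prefix of distinct $x,y\in\Omega$. For a word $w$ let $\psi_w$ be the corresponding composition and $r_w=\sup|\psi_w'|$. By bounded distortion, $|\psi_w'|\asymp r_w$. Let $W(r)$ be the set of words with $r_w\le r$ that have no proper prefix with this property.

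We recall the standard facts about a H\"older function $\Phi$ on $\Omega$ with pressure $P(\Phi)=0$, see \cite{PP}. Put $L_\Phi f(x)=\sum_ie^{\Phi(ix)}f(ix)$. There is a unique probability measure $m_\Phi$ with $L_\Phi^*m_\Phi=m_\Phi$, which we call a \emph{Gibbs measure}. There is a continuous $h>0$ with $L_\Phi h=h$ and $m_\Phi(h)=1$, and $hm_\Phi$ is invariant, with entropy $-m_\Phi(\Phi h)>0$. Uniformly in words $w$, points $x\in[w]$ and Borel sets $E$,
\be
m_\Phi[w]\asymp\exp\sum_{j<|w|}\Phi(\sigma^jx),\qquad m_\Phi(wE)\asymp m_\Phi[w]\,m_\Phi(E),\label{gibbs}
\ee
and $m_\Phi[w]$ lies between two exponentially decreasing functions of $|w|$. Pressure is analytic, with derivative $hm_\Phi$ at $\Phi$. Invariant Gibbs measures, and in particular Bernoulli measures, are included by normalising the potential.

We measure the overlaps by
\begin{align*}
O(r)&=\{x\in\Omega:|\pi x-\pi y|\le r\mbox{ for some $y$ with }y_1\ne x_1\},\\
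N(r)&=\sup_{b\in\R}\#\{w\in W(r):\psi_wF\cap B(b,r)\ne\emptyset\}.
\end{align*}
The sets $O(r)$ are closed. We say that the system has \emph{thin overlaps} if, for $0<r\le 1$,
\begin{enumerate}
\item[(T1)] $N(r)\le C_\eps r^{-\eps}$ for every $\eps>0$;
\item[(T2)] for each Gibbs measure $m$ there are $C,\delta>0$ with $m(O(r))\le Cr^\delta$.
\end{enumerate}
Part (b) of the next proposition uses transversality, in the manner of \cite{PSS}. For similarities, its (T1) also follows from \cite{Shm}.

\begin{prop}\label{thin}
$(a)$ A system satisfying the open set condition has thin overlaps.

$(b)$ Let $\psi_i:\R\to\R$ be locally $C^{1+\alpha}$, with $0<|\psi_i'|\le\lambda_i$ and $\sum_i\lambda_i<1$. For Lebesgue almost every $t\in\R^d$, the system $\{\psi_i+t_i\}$ has thin overlaps and a null attractor.
\end{prop}

\begin{pf}
(a) By \cite{PRSS} the open set $U$ may be chosen to meet $F$. The sets $\psi_wU$, $w\in W(r)$, are disjoint, and each contains an interval of length $cr$ within distance $Cr$ of $\psi_wF$. So $N(r)$ is bounded. Choose a word $v$ with $\psi_vF\subseteq U$. If $x$ begins with $iuv$, then $B(\pi x,cr_{iu})\subseteq\psi_iU$, and this set misses $\psi_jF$ for $j\neq i$. So, for small $r$, points of $O(r)$ have no occurrence of $v$ between positions $2$ and $c\log(1/r)$. Now (\ref{gibbs}) gives (T2).

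(b) Let $t$ range over a cube, and let $s<1$ solve $\sum\lambda_i^s=1$. The attractors have dimension at most $s$, and so are null.

Given $i\ne j$, let $v\in\R^d$ have $v_i=1-\lambda_i$, $v_j=\lambda_j-1$ and other entries zero. The bounded function $\Delta(x)=(\pi_{t+uv}x-\pi_tx)/u$ satisfies $|\Delta(x)-v_{x_1}|\le\lambda_{x_1}|\Delta(\sigma x)|$, so $\sup|\Delta|\le1$. If $x_1=i$ and $y_1=j$, it follows that
$$\Delta(x)-\Delta(y)\ge2(1-\lambda_i-\lambda_j)>0.$$
Hence the set of $t$ with $|\pi_tx-\pi_ty|\le r$ has measure at most $Cr$. We can partition $\Omega$ into at most $Cr^{-s}$ cylinders whose images under every $\pi_t$ have diameter at most $r$. So for each $x$ the set of $t$ with $x\in O(r)$ has measure at most $Cr^{1-s}$.

Let $\mathcal F$ be the countable family of Gibbs measures $m_{\Phi-P(\Phi)}$ with $\Phi$ locally constant and rational-valued, and let $\delta=(1-s)/2$. By Fubini's theorem, for almost every $t$ we have $\sum_k2^{k\delta}m(O(2^{-k}))<\infty$ for all $m\in\mathcal F$. Fix such a $t$. Put $\lambda=\max\lambda_i$, and let $O_n$ be the union of the $n$-cylinders meeting $O(\lambda^n)$. Then $O_n\subseteq O(C\lambda^n)$, so
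\be
m(O_n)\le C_m\lambda^{\delta n}\qquad(m\in\mathcal F).\label{On}
\ee
For any Gibbs measure $m'$ and $\eps>0$, uniform approximation of the potential gives $m\in\mathcal F$ with $m'[w]\le Ce^{\eps|w|}m[w]$. This proves (T2).

Now let $\eta$ be an ergodic invariant measure. Its entropy is the infimum of $P(\Phi)-\eta(\Phi)$ over continuous $\Phi$, see \cite[Theorem 9.12]{W}. By the ergodic and Shannon--McMillan--Breiman theorems, there is therefore $m\in\mathcal F$ with $\eta[x_1\ldots x_n]\le e^{\eps n}m[x_1\ldots x_n]$ for $\eta$-almost every $x$ and all large $n$. For small $\eps$, (\ref{On}) gives $\eta(O(0))=0$. By ergodic decomposition this holds for all invariant $\eta$.

The closed sets $O(\rho)$ decrease to $O(0)$. So by weak compactness, for each $\eps>0$ there is $\rho>0$ with $\eta(O(\rho))<\eps$ for all invariant $\eta$. Taking limits of empirical measures, we see that for all large $n$ and all $x$, at most $\eps n$ of the points $\sigma^jx$, $j<n$, lie in $O(\rho)$.

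Consider the tree of prefixes of those $w\in W(r)$ for which $\psi_wF$ meets $B(b,r)$. Its depth is at most $n=\lceil C\log(1/r)\rceil$. For each leaf $w$ choose $x^w\in[w]$ with $\pi x^w\in B(b,r)$. If the tree branches at a prefix $u$ of $w$, then $\sigma^{|u|}x^w\in O(Cr/r_u)$. Moreover $Cr/r_u\le\rho$ for all but $C_\rho$ prefixes $u$ of $w$. So each path branches at most $\eps n+C_\rho$ times, and there are at most $d^{\eps n+C_\rho}$ leaves. This proves (T1).
\end{pf}

Part (b) reaches sets which are not lacunary. A lacunary set has Assouad dimension less than $1$, see \cite{Lu}, so by \cite[Theorem 1.3]{FHOR}
\be
\mbox{a lacunary self-similar set has the weak separation property.}\label{wsp}
\ee
It then has positive Hausdorff measure in its dimension \cite{Z}. For almost every $u\in[3,6]$, the attractor with ratio $\frac14$ and digits $\{0,1,u\}$ has zero Hausdorff measure in its dimension \cite{PSS}, so it is not lacunary.

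For the rest of this section the system has thin overlaps, $F$ is null, and $\mu=\pi m_\phi$ for a Gibbs measure $m_\phi$. Put $\ell(x)=\log|\psi_{x_1}'(\pi\sigma x)|$. Fix $q\in\R$, let $\beta_*=\beta_*(q)$ solve $P(q\phi+\beta_*\ell)=0$, and set
$$\Phi=q\phi+\beta_*\ell,\qquad\nu=\pi m_\Phi.$$
By (\ref{gibbs}), $m_\Phi[w]\asymp m_\phi[w]^qr_w^{\beta_*}$.

\begin{lem}\label{est}
$(a)$ There is $\tau>0$ such that $\mu(B(b,r))\le Cr^\tau$ for all $b$ and $r$.

$(b)$ Given $K\ge1$ and $\eps>0$, there are $C,K'$ such that
$$\mu(U)^qr^{\beta_*}\le Cr^{-\eps}\nu(B(b,K'r))$$
whenever $b\in F$, $r\le1$ and $U$ is an interval with $B(b,r/K)\subseteq U\subseteq B(b,Kr)$.

$(c)$ Let $E(r,\rho)$ be the set of $x$ for which some $y\ne x$ has $|\pi x-\pi y|\le r$ and $r_{x\wedge y}>\rho$. There is $\delta>0$ with $m_\Phi(E(r,\rho))\le C(r/\rho)^\delta$ for all $r,\rho>0$.
\end{lem}

\begin{pf}
(a) We have $\mu(B(b,r))\le N(r)\max_{w\in W(r)}m_\phi[w]$. Apply (T1).

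(b) For $q\ge0$, let $w$ have the largest $m_\phi$-mass among the words of $W(r)$ with $\psi_wF\cap U\ne\emptyset$. Then $\mu(U)\le CN(r)m_\phi[w]$. For $q<0$, let $w\in W(r)$ be a prefix of a code of $b$. Then $U\supseteq\psi_{wv}F$ for some $v$ of bounded length, so $\mu(U)\ge c\,m_\phi[w]$. In both cases $\mu(U)^qr^{\beta_*}\le Cr^{-\eps}m_\Phi[w]$ and $\psi_wF\subseteq B(b,K'r)$.

(c) If $u=x\wedge y$ and $|\pi x-\pi y|\le r$, then $x\in u\,O(Cr/r_u)$. By (T2) and (\ref{gibbs}) the measure is at most $C\sum_{r_u>\rho}m_\Phi[u](r/r_u)^\delta$. The cylinders with $2^j\rho<r_u\le2^{j+1}\rho$ have bounded overlap, and we sum over $j\ge0$.
\end{pf}

\begin{lem}\label{low}
We have $\gamma(q)=\beta(q)=\beta_*$. For small $r$ and each $\eps>0$,
\be
\sum_{r/2<|I|\le r}z_I\le C_\eps r^{-\eps},\qquad \sum_{cr\le|I|\le r}z_I\ge c.\label{scale}
\ee
\end{lem}

\begin{pf}
For the moment define $z_I$ using the exponent $\beta_*$. Lemma \ref{est}(b) and bounded overlap of the balls give the first estimate, and also $\beta(q)\le\beta_*$. The second estimate will give $\gamma(q)\ge\beta_*$, and Proposition \ref{ineq}(a) will then finish the proof.

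Choose $L$ so that $m_\Phi(E(r,Lr))\le\frac12$ for all $r$. The cylinders $[u]$, $u\in W(Lr)$, which contain a point $x=ux'\notin E(r,Lr)$ have total $m_\Phi$-mass at least $\frac12$. For such $u$ and $x$, every code of every point of $F\cap B(\pi x,r)$ begins with $u$. Put $\rho=1/((a+2)L)$, and choose a gap $I'\subseteq B(\pi x',\rho)$ with $|I'|\ge g(\rho)$. Then $I=\psi_uI'$ has $cr\le|I|\le r$ and $\IB\subseteq B(\pi x,r)$. It misses $\psi_uF$, so it is a gap. Also $\mu(\IB)\le m_\phi[u]$, while $\IB\supseteq\psi_{uv}F$ for some $v$ of bounded length. Hence $z_I\asymp m_\Phi[u]$. Different $u$ give different gaps.
\end{pf}

We now set up a renewal equation for the transfer operator, in the spirit of Lalley \cite{La} and as suggested in \cite{FS}. Overlaps both create and destroy gaps, so the main task is to show that the error terms are summable.

\begin{theo}\label{thmC}
Let $\mu=\pi m_\phi$ be a Gibbs measure on the null attractor $F$ of a system with thin overlaps, and let $a>0$ and $q\in\R$. Then $\gamma(q)=\beta(q)$ is the solution of $P(q\phi+\beta\ell)=0$. For all $f\in C(F)$ the operator $\xi(f)G^q|D|^{-\beta(q)}$ is measurable, and
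$$\ncint\xi(f)G^q|D|^{-\beta(q)}=c_q\int_Ff\,d\nu,\qquad 0<c_q<\infty,$$
where $\nu=\pi m_\Phi$ and $\Phi=q\phi+\beta(q)\ell$. The constant is $2R_0(h)$ divided by the entropy of $hm_\Phi$, where $R_0$ is the absolutely convergent series $(\ref{R})$ at $s=0$.
\end{theo}

\begin{pf}
Let $\eta\in(0,\frac12)$ and $r_0\in(0,1)$ be small constants, to be chosen. For an open interval $U$ with endpoints in $F$, let $U^*$ be the concentric closed interval of length $(a+2)|U|$. Call $U$ \emph{clean} if $|U|\le r_0$ and all points of $\pi^{-1}U^*$ begin with the same word $u\in W(|U|^{1-\eta})$.

If a gap $I$ is clean and $u$ begins with $i$, then both endpoints of $I$ lie in $\psi_iF$, so $I=\psi_iI'$ for a longer gap $I'$. The pair $(i,I')$ is unique. Conversely, if $I'$ is a gap and $\psi_iI'$ is clean, then $F$ coincides with $\psi_iF$ on $\psi_iI'$, which is therefore a gap. By recursion on length, we give each gap a code $x_I$ of one of its endpoints, with $x_I=ix_{I'}$ whenever $I=\psi_iI'$ is clean.

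We first show that
\be
\sum_{I\ {\rm not\ clean}}z_I<\infty,\qquad\sum_i\ \sum_{\psi_iI'\ {\rm not\ clean}}z_{I'}<\infty.\label{unclean}
\ee
Suppose that $U$ is not clean, with $|U|\le r_0$ and $|U|\asymp r$. There are $x,y\in\pi^{-1}U^*$ with $r_{x\wedge y}>|U|^{1-\eta}$. For any $x'$, one of $x'\wedge x$ and $x'\wedge y$ is a prefix of $x\wedge y$. So every $x'$ with $\pi x'$ within distance $Cr$ of $U$ belongs to $E(C'r,cr^{1-\eta})$, a set of $m_\Phi$-measure at most $Cr^{\eta\delta}$. By Lemma \ref{est}(b) and bounded overlap, the terms of the first series with $r/2<|I|\le r$ have sum at most $Cr^{\eta\delta-\eps}$. For the second series, let $B$ be the ball which Lemma \ref{est}(b) assigns to $I'$. Then $\nu(B)\le Cm_\Phi(i\,\pi^{-1}B)$, and the same argument applies to the sets $i\,\pi^{-1}B$. Taking $\eps<\eta\delta$ proves (\ref{unclean}).

Next let $I=\psi_iI'$ be clean, with $r=|I|$ and common prefix $u$. The endpoints of $J=\psi_i\overline{I'}$ are within $Cr^{1+\alpha}$ of those of $\IB$. If $r_0$ is small, then $\overline{I'}\subseteq X$ and $J\subseteq I^*$. All codes of points of $J$ begin with $u$, as does $x_I$, and $|u|\ge c\log(1/r)$. Since $\phi$ is H\"older, there is $\eps_1>0$ with
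$$\mu(J)=\int_{\pi^{-1}\overline{I'}}e^{\phi(iy)}\,dm_\phi(y),\qquad \Big|\frac{\mu(J)}{e^{\phi(x_I)}\mu(\overline{I'})}-1\Big|\le Cr^{\eps_1}.$$
Pulling back by $\psi_u$, and using (\ref{gibbs}) and Lemma \ref{est}(a), gives
$$\mu(J\triangle\IB)\le Cr^{\alpha\tau}m_\phi[u].$$
On the other hand, $\IB\supseteq\psi_{uv}F$ for some $v$ with $|v|\le C\eta\log(1/r)+C$. So $\mu(\IB)\ge cr^{C_1\eta}m_\phi[u]$, with $C_1$ independent of $\eta$. Choose $\eta<\alpha\tau/(2C_1)$, and then $r_0$ small. The ratio $|I|/(e^{\ell(x_I)}|I'|)$ differs from $1$ by at most $Cr^\alpha$. We conclude that for some $\eps_2>0$, uniformly in $0\le s\le1$,
\be
\big|z_I|I|^s-y_s(i,I')\big|\le Cz_I|I|^{\eps_2},\quad\mbox{where}\quad y_s(i,I')=e^{(\Phi+s\ell)(ix_{I'})}z_{I'}|I'|^s.\label{match}
\ee

For $s>0$ consider the measure $\Gamma_s=\sum_Iz_I|I|^s\delta_{x_I}$, which is finite by (\ref{scale}). Then $\Gamma_s-L^*_{\Phi+s\ell}\Gamma_s=R_s$, where
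\be
\begin{split}
R_s={}&\sum_{I=\psi_iI'\ {\rm clean}}\big(z_I|I|^s-y_s(i,I')\big)\delta_{x_I}+\sum_{I\ {\rm not\ clean}}z_I|I|^s\delta_{x_I}\\
&-\sum_i\ \sum_{\psi_iI'\ {\rm not\ clean}}y_s(i,I')\,\delta_{ix_{I'}}.
\end{split}\label{R}
\ee
By (\ref{scale}), (\ref{unclean}) and (\ref{match}), these series are dominated by a convergent series for $0\le s\le1$. So $R_s\to R_0$ in total variation. Now
$$s\Gamma_s\big(s^{-1}(L_\Phi-L_{\Phi+s\ell})h\big)=R_s(h),$$
and the integrand tends uniformly to the strictly positive function $L_\Phi(-\ell h)$. Hence the measures $s\Gamma_s$ have bounded mass as $s\downarrow 0$. Every weak limit is fixed by $L_\Phi^*$, so it has the form $c_0m_\Phi$. The last identity gives $c_0=R_0(h)/\chi$, where $\chi=-m_\Phi(\ell h)$. Thus $s\Gamma_s\to c_0m_\Phi$.

Let $f>0$ be continuous. Since $f(b_I^+)-f(b_I^-)\to0$, Karamata's theorem gives $A_f(t)/t\to2c_0\int f\,d\nu$. By (\ref{scale}), $c_0>0$. Differentiating the pressure equation gives $\beta'(q)=m_\Phi(\phi h)/\chi$, so
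$$\beta(q)-q\beta'(q)=-m_\Phi(\Phi h)/\chi>0.$$
Theorem \ref{thmB}(b) now gives the result for $f>0$, and linearity gives it for all $f$.
\end{pf}

For a self-similar measure with weights $p_i$, the measure $\nu$ is self-similar with weights $p_i^qr_i^{\beta(q)}$. The formula of \cite{FS} therefore survives for almost all translations when $\sum r_i<1$, with an infinite series in place of their finite sum.

\section{Self-similar measures on lacunary sets}

Exact overlaps are never thin, and they can change both $\beta(q)$ and $\nu$. Let the $\psi_i$ now be arbitrary contracting similarities, and let $\mu=\sum p_i\psi_i\mu$ with $p_i>0$. We assume only that $F$ is lacunary, and we rescale so that ${\rm diam}\,F=1$. Fix $q\ge0$, with the convention $0^0=0$, and write $\beta=\beta(q)$. We use approximate multiplicativity of moment sums as in \cite{PS}, a maximal neighbourhood as in \cite{Sc,FL}, and matrix products as in \cite{Fe}.

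The gaps longer than $\delta$ cut $F$ into finitely many pieces, which we call \emph{$\delta$-islands}. Any two islands are nested or disjoint, and by lacunarity a $\delta$-island has diameter at most $C\delta$. A gap is \emph{in} a set if both its endpoints belong to the set.

Let $\delta\le1$. Each $\psi_wF$ with $w\in W(\delta)$ lies in one $\delta$-island. For a $\delta$-island $Q$, consider the set of maps
$$\NN(Q,\delta)=\{\psi_w:w\in W(\delta),\ \psi_wF\subseteq Q\}.$$
By (\ref{wsp}) and \cite[Theorem 1]{Z}, these sets have bounded cardinality. The measure $\mu|_Q$ is a combination, with positive coefficients, of the $\psi\mu$ with $\psi\in\NN(Q,\delta)$. Let $\psi_Q$ have the largest coefficient, so that $\mu\ge c\mu(Q)\,\psi_Q\mu$.

Put $\omega(Q)=\mu(Q)^q\delta^\beta$. Let $Y(E,r)$ be the sum of $\mu(Q')^q$ over the $r$-islands $Q'\subseteq E$.

\begin{lem}\label{isl}
Let $Q$ be a $\delta$-island and $r\le\delta\le1$.

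$(a)$ $r^\beta Y(Q,r)\asymp\omega(Q)$.

$(b)$ If a union $E$ of $r$-islands contains $\psi_Q\psi_uF$, then $Y(E,r)\ge c_uY(Q,r)$.

$(c)$ $\omega(Q)\le C\delta^\eps$ for some $\eps>0$.

$(d)$ We have $\gamma(q)=\beta$. The lower and upper limits of $(t-1)\sum_{I\,{\rm in}\,Q}z_I^t$ as $t\downarrow1$ lie between $c\,\omega(Q)$ and $C\omega(Q)$.
\end{lem}

\begin{pf}
Write $Y(r)=Y(F,r)$. The image under $\psi_w$ of an $(r/r_w)$-island lies in one $r$-island, and each $r$-island contains boundedly many such images. So the sum of $(\psi_w\mu(Q'))^q$ over the $r$-islands $Q'$ is comparable to $Y(r/r_w)$. Similarly $Y(r/2)\asymp Y(r)$. It follows that $Y(Q,r)\asymp\mu(Q)^qY(r/\delta)$. Since $\mu\ge c\mu(Q)p_u\,\psi_Q\psi_u\mu$, we also obtain (b). Summing over $Q$ gives $Y(\rho\delta)\asymp Y(\rho)Y(\delta)$ for $\rho,\delta\le1$. By subadditivity and superadditivity, $Y(r)$ is comparable to a power of $r$. As $Y(r)\asymp\MM_q(r)$, this power is $r^{-\beta}$, which proves (a).

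Fix $u,u'$ with $\psi_uF\cap\psi_{u'}F=\emptyset$. If $L$ is a large constant, each $(\delta/L)$-island $Q'\subseteq Q$ misses $\psi_Q\psi_uF$ or $\psi_Q\psi_{u'}F$. By (b), $Y(Q',r)\le(1-c)Y(Q,r)$ for $r\le\delta/L$. Iterating from $Q=F$ gives (c).

For (d), define $z_I$ for the moment using the exponent $\beta$. If $r/2<|I|\le r$ and $r$ is small, then $F\cap\IB$ lies in one $(a+1)r$-island $Q_I$. Each island arises boundedly often, and
\be
z_I\le C\omega(Q_I).\label{gapisl}
\ee
So $z_I\le C|I|^\eps$, and for small $r$ the gaps in $Q$ with $r/2<|I|\le r$ have $\sum z_I\le C\omega(Q)$. Summing over $r=2^{-k}$ gives the upper bound.

For the lower bound we construct an island which will also be needed later. Choose $\delta_0\le1$ and a $\delta_0$-island $K$ for which $\NN=\NN(K,\delta_0)$ has maximal cardinality. For any word $u$, the set $\psi_uK$ lies in a $\delta_0r_u$-island $Q'$, and $\psi_u\NN\subseteq\NN(Q',\delta_0r_u)$. By maximality these sets of maps are equal. Therefore
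\be
\psi_uK\mbox{ is a $\delta_0r_u$-island, and }\ \NN(\psi_uK,\delta_0r_u)=\psi_u\NN.\label{max}
\ee
Fix a gap $I_0$ in $K$. For each $r$-island $Q'$, (\ref{max}) shows that $I=\psi_{Q'}I_0$ is a gap in $Q'$. It has $cr\le|I|\le r$ and $z_I\ge c\,\omega(Q')$. By (a), the gaps in $Q$ with $cr\le|I|\le r$ have $\sum z_I\ge c\,\omega(Q)$. In particular $\gamma(q)=\beta$. There are at most $C/r$ such gaps, so by H\"older's inequality they have $\sum z_I^t\ge(c\,\omega(Q))^t(r/C)^{t-1}$. Now sum over $r=2^{-k}\le\delta$.
\end{pf}

Let $\mathcal S$ be the set of maps $\psi_u$, and write $r_h$ for the ratio of $h\in\mathcal S$. For a positive row vector $v$ indexed by $\NN$, put $\mu_v=\sum_{\psi\in\NN}v_\psi\,\psi\mu$. By (\ref{max}), each $\mu|_{hK}$ has the form $h\mu_v$. If $hK\subseteq K$, define a matrix indexed by $\NN$ by
$$M_h(\psi,\psi')=\sum\{p_w:w\in W(\delta_0r_h/r_\psi),\ \psi\psi_w=h\psi'\}.$$
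The words of $W(\delta_0r_h)$ are exactly the words $w_1w$ with $w_1\in W(\delta_0)$ and $w\in W(\delta_0r_h/r_{w_1})$. So by (\ref{max}), $M_h$ has no zero column, and
\be
\mu_v|_{hK}=h\mu_{vM_h}.\label{mat}
\ee

\begin{lem}\label{reset}
There is $h_*\in\mathcal S$ with $h_*K\subseteq K$ such that every row of $M_{h_*}$ is either zero or strictly positive.
\end{lem}

\begin{pf}
Row $\psi$ of $M_h$ is zero exactly when $\psi F$ misses $hK$. It is strictly positive if $h=\psi\psi_u$, since $uW(\delta_0)\subseteq W(\delta_0r_u)$.

Suppose that $h'K\subseteq hK$. Zero rows of $M_h$ remain zero in $M_{h'}$. Strictly positive rows remain strictly positive. Indeed, by (\ref{max}) each map in $h'\NN$ comes from a word of $W(\delta_0r_{h'})$ whose prefix in $W(\delta_0r_h)$ gives a map in $h\NN$. If row $\psi$ of $M_h$ is positive, this last map equals $\psi\psi_w$ with $w\in W(\delta_0r_h/r_\psi)$, and we append the rest of the word to $w$.

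Choose $h$ with as many zero or strictly positive rows as possible. If row $\psi$ were neither, then $\psi F$ would meet $hK$, which is open in $F$. So $\psi\psi_uF\subseteq hK$ for some $u$, and $h'=\psi\psi_u$ would contradict the choice of $h$.
\end{pf}

Choose $h_0\in\mathcal S$ so that $K_0=h_0K$ is a proper subset of $K$ with $(a+1)\,{\rm diam}\,K_0\le\delta_0$. By (\ref{max}), each $h\in\mathcal S$ maps the gaps $I$ in $K_0$ onto the gaps in $hK_0$, and
\be
F\cap h\IB\subseteq hK.\label{buffer}
\ee
Let $E$ be $F$ or $K_0$. A \emph{block} of $E$ is a set $hK_0$ with $h=\psi_uh_*$ and $\psi_uF\subseteq E$. Blocks are islands, so the maximal ones are disjoint. Let $\HH_E$ contain one such $h$ for each maximal block. Call a gap in $E$ \emph{primary} for $E$ if it is in no block of $E$.

\begin{lem}\label{tail}
For $E=F$ and $E=K_0$, and some $\eps>0$,
$$\sum_{I\ {\rm primary}}z_I<\infty,\qquad\sum_{h\in\HH_E}\mu(hK)^qr_h^{\beta-\eps}<\infty.$$
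\end{lem}

\begin{pf}
Each $\delta$-island $Q\subseteq E$ contains the block $\psi_Qh_*K_0$. This block contains $\psi_Q\psi_uF$ for a fixed word $u$, and is a union of $(\delta/L)$-islands for a fixed $L$. Let $E_k$ be the union of the $L^{-k}$-islands in $E$ which lie in no block. For large $k$, Lemma \ref{isl}(b) gives
$$Y(E_{k+1},r)\le(1-c)Y(E_k,r)\qquad(r\le L^{-k-1}).$$
Hence, for some $\eps>0$, the $\delta$-islands in $E$ which lie in no block have $\sum\omega(Q)\le C\delta^{2\eps}$.

If $I$ is short and primary then $Q_I$ is such an island, so (\ref{gapisl}) gives the first claim. Now let $h\in\HH_E$, with $\delta/2<r_h\le\delta$ and $\delta$ small. The $\delta$-island containing $hK$ strictly contains the maximal block $hK_0$, so it lies in no block. It contains boundedly many maximal blocks of this size. This gives the second claim.
\end{pf}

\begin{theo}\label{thmD}
Let $\mu$ be any self-similar measure on $\R$ with lacunary support $F$, and let $a>0$ and $q\ge0$. Then $\gamma(q)=\beta(q)$. For all $f\in C(F)$ the operator $\xi(f)G^q|D|^{-\beta(q)}$ is measurable, and
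$$\ncint\xi(f)G^q|D|^{-\beta(q)}=c_q\int_Ff\,d\nu,\qquad0<c_q<\infty.$$
The probability measure $\nu$ does not depend on $a$, and $\nu(Q)\asymp\mu(Q)^q\delta^{\beta(q)}$ for all $\delta$-islands $Q$ with $\delta\le1$.
\end{theo}

\begin{pf}
Let $V$ be the compact set of probability vectors in the cone spanned by the rows of $M_{h_*}$. By Lemma \ref{reset} these vectors are strictly positive, so $\mu_v\asymp\mu|_K$ uniformly on $V$. Give $V$ Hilbert's projective metric $\varrho$. Then $\mu_v\le e^{\varrho(v,v')}\mu_{v'}$.

For $h=\psi_uh_*\in\HH_{K_0}$, let $h\cdot v\in V$ be the normalisation of $vM_{\psi_u}M_{h_*}$. By Birkhoff's theorem \cite{Bi}, a linear map preserving positive vectors does not expand $\varrho$, and is a strict contraction if its image has finite diameter. So $v\mapsto h\cdot v$ is a strict contraction. By (\ref{mat}), $\mu_v|_{hK}=\mu_v(hK)\,h\mu_{h\cdot v}$. Put $w_h(v)=\mu_v(hK)^qr_h^\beta$, and define
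$$L_tU(v)=\sum_{h\in\HH_{K_0}}w_h(v)^t\,U(h\cdot v),\qquad Z_t(v)=\sum_{I\ {\rm in}\ K_0}\big(\mu_v(\IB)^q|I|^\beta\big)^t.$$
Let $Z_t^0$ be the part of $Z_t$ which comes from the primary gaps. By (\ref{buffer}) we have the exact renewal equation
\be
Z_t=Z_t^0+L_tZ_t\qquad(t>1).\label{ren}
\ee
We have $|\log w_h|\le C(1+\log(1/r_h))$. So Lemma \ref{tail} shows that, as $t\downarrow1$, the operators $(L_1-L_t)/(t-1)$ converge in norm on $C(V)$ to the operator $L'$ with weights $-w_h\log w_h$. It also shows that $Z_t^0\to Z_1^0$ uniformly. The longest gap in $K_0$ is primary, so $Z_1^0>0$.

By Lemma \ref{isl}(d), the functions $U_t=(t-1)Z_t$ are bounded away from $0$ and $\infty$ for $t$ near $1$. Their logarithms are $qt$-Lipschitz. They therefore have uniform limit points as $t\downarrow1$, and by (\ref{ren}) each limit point is a positive fixed function of $L_1$.

Any two positive continuous fixed functions $U,U'$ are proportional. Indeed, $(U'/U)(v)$ is an average, with positive weights, of the values $(U'/U)(h\cdot v)$. So the closed sets where $U'/U$ is largest and smallest are both mapped into themselves by any one of the contractions, and both contain its fixed point.

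The Markov operator $U'\mapsto L_1(UU')/U$ on $C(V)$ has a stationary measure. Dividing it by $U$ gives a non-zero positive measure $m$ with $L_1^*m=m$. Integrating (\ref{ren}) gives $m(Z_t^0)=m((L_1-L_t)Z_t)$. So every limit point $U$ satisfies
$$m(L'U)=m(Z_1^0)>0.$$
This fixes the scalar, and hence $U_t$ converges uniformly to a single function $U$.

Let $\HH^n$ consist of the maps $h=h_1\cdots h_n$ with $h_1\in\HH_F$ and $h_2,\ldots,h_n\in\HH_{K_0}$. The sets $hK_0$, $h\in\HH^n$, are disjoint, and their diameters tend to $0$ uniformly as $n\to\infty$. We have $\mu|_{hK}=\mu(hK)\,h\mu_{v_h}$ with $v_h\in V$. So, with $e_h=\mu(hK)^qr_h^\beta$,
$$\sum_{I\ {\rm in}\ hK_0}z_I^t=e_h^tZ_t(v_h).$$
By Lemma \ref{tail} and induction on $n$, we have $\sum_{h\in\HH^n}e_h<\infty$, and the gaps in none of these sets have $\sum z_I<\infty$. A locally constant $f\ge0$ on $F$ takes a single value $f_h$ on each $hK_0$ once $n$ is large. By dominated convergence,
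\be
\lim_{t\downarrow1}(t-1)\,{\rm Tr}\,(\xi(f)T_q)^t=2\sum_{h\in\HH^n}f_h\,e_h\,U(v_h).\label{res}
\ee
By (\ref{taub}), $\xi(f)T_q$ is measurable with this integral. Locally constant functions are dense in $C(F)$, and Dixmier traces are linear and positive. So measurability extends to all $f\in C(F)$, and the integral is represented by a measure $c_q\nu$. Taking $f$ to be the indicator function of $Q$, Lemma \ref{isl}(d) gives $c_q>0$ and $\nu(Q)\asymp\omega(Q)$. For two values of $a$ we may use the same $K_0$, and hence the same $L_1$. Then $U$, and with it (\ref{res}), changes only by a scalar.
\end{pf}

Proposition \ref{ex} shows that the hypothesis $q\ge0$ cannot be dropped from this theorem. It also shows that some condition on the overlaps is needed in Theorem \ref{thmC}.

\section{Further remarks}

For $q>0$, Theorem \ref{thmA} can fail if only constant enlargements are allowed. Let $E$ be the middle-third Cantor set. Cut each gap of $E$ into consecutive intervals $U$ with $|U|\asymp d_U/\log(1/d_U)$, where $d_U={\rm dist}(U,E)$. Form $F$ by adding to $E$ a scaled copy of $E$ on the middle third of each $U$. Then $g(r)\ge cr/\log(1/r)$ for small $r$, so $\kappa=1$. For constant $a$, however, only finitely many $\IB$ meet $E$. Let $\mu$ be the normalisation of $\mu_0+\sum_{j\geq1}\eps_j\mu_j$, where $\mu_0$ is the natural measure on $E$, and the $\mu_j$ are non-atomic probability measures whose supports have box dimension $0$ and dense union in $F$. Let $0<q<1$. Each $\mu_j$, $j\geq 0$, has $Z(q,s)<\infty$ for all $s>0$. If $\eps_j\to0$ fast enough, so does $\mu$, by subadditivity of $x^q$. Thus $\gamma(q)\le0$, whereas $\beta(q)\ge(1-q)\log2/\log3$. We do not have a geometric description of the sets for which a constant enlargement suffices at positive $q$.

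Theorem \ref{thmD} is proved only for similarities. An extension to Gibbs measures on lacunary self-conformal sets would need a substitute for (\ref{max}) that tolerates distortion. Our results on measurability also leave out the systems which have neither thin overlaps nor a lacunary attractor. For these we have only the criterion of Theorem \ref{thmB}.

\end{document}
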